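\documentclass[a4paper,11pt]{article}

\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{rrule}{Reduction Rule}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\Oh}{{\mathcal{O}}}
\newcommand{\cc}{{\mathcal{C}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\cW}{{\mathcal{W}}}
\newcommand{\tds}{\textnormal{\textsc{Tree Deletion Set}}}
\newcommand{\wtds}{\textnormal{\textsc{wTDS}}}
\newcommand{\fvs}{\textnormal{\textsc{Feedback Vertex Set}}}
\newcommand{\collapse}{\mathsf{NP}\subseteq\mathsf{coNP/poly}}

\title{\bf Tree Deletion Set has a Cubic Kernel\\ (and the exponent is optimal)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
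\maketitle

\begin{abstract}
The \tds{} problem asks whether a graph can be turned into a tree by deleting at most $k$ vertices. Giannopoulou, Lokshtanov, Saurabh, and Such\'y gave a kernel of size $\Oh(k^4)$ for its weighted version and a kernel of size $\Oh(k^5)$ for the unweighted one. We give kernels with $\Oh(k^3)$ vertices and edges for both versions. We also prove that neither version has a kernel of size $\Oh(k^{3-\epsilon})$, for any $\epsilon>0$, unless $\collapse$. Under this assumption the optimal exponent of the kernel size is therefore $3$, whereas for \fvs{} it is $2$.
\end{abstract}

\section{Introduction}

An instance of \tds{} consists of an undirected graph $G$ and an integer $k$, and the question is whether some set $S$ of at most $k$ vertices leaves a tree when it is deleted from $G$. In the weighted version the vertices carry positive integer weights and $k$ bounds the total weight of $S$. The problem goes back to Yannakakis~\cite{Yannakakis79}. If the remaining graph only has to be a forest, we obtain \fvs.

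The price of asking for connectivity depends on the kind of algorithm one is looking for. For approximation it is very high. \fvs{} can be approximated within a factor of $2$~\cite{BafnaBF99}, while approximating \tds{} within $\Oh(n^{1-\epsilon})$ is $\mathsf{NP}$-hard~\cite{Yannakakis79}. For parameterized algorithms it is low, as Raman, Saurabh, and Such\'y~\cite{RamanSS13} solve \tds{} in time $5^kn^{\Oh(1)}$.

Here we determine this price for kernelization. As in~\cite{GLSS13}, a \emph{kernel of size $f(k)$} is a polynomial time algorithm that maps an instance with parameter $k$ to an equivalent instance of the same problem, whose graph $G'$ and parameter $k'$ satisfy $|V(G')|+|E(G')|\leq f(k)$ and $k'\leq f(k)$. For \fvs{} the right exponent is known. Thomass\'e~\cite{Thomasse10} gave a kernel of size $\Oh(k^2)$, whose constants were improved by Iwata~\cite{Iwata17}, and Dell and van Melkebeek~\cite{DellM14} ruled out size $\Oh(k^{2-\epsilon})$ unless $\collapse$.

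The first polynomial kernel for \tds{} is due to Giannopoulou, Lokshtanov, Saurabh, and Such\'y. The main theorem of~\cite{GLSS13} is a kernel of size $\Oh(k^4)$, with $\Oh(k^4\log k)$ bits, for the weighted problem. The journal version~\cite{GLSS16} gives size $\Oh(k^5)$ for the unweighted problem. We are not aware of any later improvement. The best lower bound we know of is the quadratic one inherited from \textsc{Vertex Cover}~\cite{DellM14}, by adding a universal vertex with $k+1$ pendant neighbors.

In this paper we close the gap. Both the weighted and the unweighted problem have kernels of size $\Oh(k^3)$ (Theorem~\ref{thm:main}). Unless $\collapse$, neither can be compressed to $\Oh(k^{3-\epsilon})$ bits, even into an instance of another problem (Theorem~\ref{thm:lower}). The weighted kernel does not increase the parameter. The unweighted one may increase it to $\Oh(k^3)$, as the definition allows; if $k'\leq k$ is required, our bound for the unweighted problem is $\Oh(k^4)$. Optimality refers to the size of the kernel. We do not determine the best possible number of vertices.

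\medskip
\noindent{\bf Our methods.}
The upper bound builds on two ideas of Giannopoulou et al.~\cite{GLSS13}. The first is to remove a feedback vertex set $F$ of size $\Oh(k)$ and a further set $Q$ of $\Oh(k^2)$ vertices, so that each removed vertex has at most one neighbor in each remaining component. The second is to associate with a component the linear equation saying that exactly one of its neighbors survives, and to keep only $\Oh(k)$ disjoint bases of the resulting system.

In~\cite{GLSS13} the equations are used only for components no two of whose neighbors can survive together, and the other components account for $\Oh(k^4)$ vertices. We show that this restriction can be dropped. Once a part of the graph with $\Oh(k^3)$ edges to $F$ has been set aside, every solution violates at most $3k$ of the equations of the remaining components. We then measure a basis by the number of edges its components send to $F$. A basis may have $\Theta(k^2)$ members and a member may send $\Theta(k)$ edges, but linear independence limits the total to $\Oh(k^2)$. Thus $\Oh(k^3)$ edges meet $F$ in the end, and the usual rules for vertices of small degree finish the weighted kernel. To remove the weights without losing a factor of $k$, we simulate inside the graph a linear size circuit that adds them up.

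For the lower bound we store a table with $d^3$ entries in $d^2$ paths on four vertices. Looking up an entry puts only $2d-1$ of the paths on cycles, and the entry determines whether breaking these cycles costs $2d-1$ or more. A budget linear in $d$ is then enough to select one out of $d^3$ instances of $3$-\textsc{Sat}.

\section{Basic Notions}

We write $[n]=\{1,\dots,n\}$. All graphs, including those we output, are finite and simple, and a tree has at least one vertex. For $S\subseteq V(G)$, the graph $G[S]$ is the subgraph induced by $S$, and $G\setminus S=G[V(G)\setminus S]$. The set $S$ is a \emph{feedback vertex set} if $G\setminus S$ is acyclic, and a \emph{tree deletion set} if $G\setminus S$ is a tree. The vertices outside $S$ are said to \emph{survive}.

The set of connected components of $G$ is $\cc(G)$. For a subgraph $H$, the set $N(H)$ of its \emph{neighbors} consists of the vertices outside $H$ that are adjacent to a vertex of $H$. For a family $\cH$ of subgraphs, $V(\cH)$ is the union of their vertex sets. An \emph{$x$-flower of order $p$} consists of $p$ cycles through $x$ that are otherwise pairwise disjoint.

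\begin{lemma}\label{lem:forest}
Let $T$ be a forest, let $Y\subseteq V(T)$, and let $\cH$ be a family of pairwise disjoint connected subgraphs of $T\setminus Y$, each with at least two neighbors in $Y$. Then $|\cH|\leq|Y|$.
\end{lemma}

\begin{proof}
Contract every member of $\cH$ in $T[Y\cup V(\cH)]$. The result is a forest with $|Y|+|\cH|$ vertices and at least $2|\cH|$ edges.
\end{proof}

We use two known results. The first is obtained by closing $M$ under least common ancestors in each tree of the forest.

\begin{lemma}[\cite{FominLMS12}]\label{lem:lca}
Given a forest $T$ and $M\subseteq V(T)$, one can find in polynomial time a set $M'$ with $M\subseteq M'\subseteq V(T)$ and $|M'|\leq 2|M|$ such that every component of $T\setminus M'$ has at most two neighbors in $M'$.
\end{lemma}

\begin{theorem}[\cite{BafnaBF99}]\label{thm:apx}
A feedback vertex set of at most twice the minimum size can be found in polynomial time.
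\end{theorem}

\section{A cubic kernel for {\sc Tree Deletion Set}}

Most of this section concerns the weighted problem. We return to the unweighted one in Subsection~\ref{sub:weights}.

\begin{center}
\fbox{\begin{minipage}{.95\textwidth}
\textsc{Weighted Tree Deletion Set} (\wtds)

\smallskip
\begin{tabular}{rl}
\textit{Instance:} & A graph $G$, weights $w:V(G)\to\{1,2,\dots\}$, and an integer $k\geq 0$.\\
\textit{Parameter:} & $k$.\\
\textit{Question:} & Does $G$ have a tree deletion set $S$ with $w(S)=\sum_{v\in S}w(v)\leq k$?
\end{tabular}
\end{minipage}}
\end{center}

\noindent Such a set $S$ is a \emph{solution}. Since the weights are positive, a solution has at most $k$ vertices.

\subsection{Known Reduction Rules for {\sc wTDS}}

The rules below are minor variants of rules from~\cite{RamanSS13,Thomasse10,GLSS13}. To answer YES or NO means to output a fixed instance with that answer.

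\begin{rrule}\label{r:trivial}
If $k<0$ or $G$ has no vertices, answer NO. If $k=0$, answer according to whether $G$ is a tree.
\end{rrule}

\begin{rrule}\label{r:flower}
Given an $x$-flower of order $k+1$, delete $x$ and subtract $w(x)$ from $k$.
\end{rrule}

\begin{rrule}\label{r:conn}
Suppose that $G$ is disconnected and $w(V(G))>2k$. If a component $K$ satisfies $w(V(G)\setminus V(K))\leq k$, delete all other components and subtract their weight from $k$. If there is no such component, answer NO.
\end{rrule}

\begin{rrule}\label{r:leaf}
If $u$ is the only neighbor of $v$, add $w(v)$ to $w(u)$ and delete $v$.
\end{rrule}

\begin{rrule}\label{r:path}
Let $v_0v_1v_2v_3v_4$ be a path on five distinct vertices such that $v_1,v_2,v_3$ have degree $2$ in $G$. Replace it by a path $v_0u_1u_2v_4$, where $w(u_1)=\min_{i\in[3]}w(v_i)$ and $w(u_1)+w(u_2)=\sum_{i\in[3]}w(v_i)$.
\end{rrule}

\begin{rrule}\label{r:cap}
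Lower every weight that exceeds $k+1$ to $k+1$.
\end{rrule}

\begin{lemma}\label{lem:safe}
Each of Reduction Rules~\ref{r:trivial}--\ref{r:cap} produces an equivalent instance.
\end{lemma}

\begin{proof}
This is clear for Rules~\ref{r:trivial} and~\ref{r:cap}. In Rule~\ref{r:flower}, every solution contains $x$. In Rule~\ref{r:conn}, the surviving tree must lie in a component with the stated property, and two such components would give $w(V(G))\leq 2k$.

For the other two rules let $S$ be an inclusion-minimal tree deletion set. In Rule~\ref{r:leaf}, $S$ contains both $u$ and $v$ or neither. Indeed, if only $v$ is deleted, it can be put back. If only $u$ is deleted, the surviving tree is the single vertex $v$, and $u$ can be put back. Tree deletion sets containing both or neither correspond to tree deletion sets of the same weight in the reduced graph.

In Rule~\ref{r:path}, let $P$ be the set of inner vertices of the path, before or after the replacement. If $v_0,v_4\in S$, then $P\subseteq S$, since otherwise the surviving tree lies in $P$ and can be extended to $P\cup\{v_0\}$. If exactly one of $v_0,v_4$ survives, then the surviving part of $P$ is a path hanging from it, so $P\cap S=\emptyset$ by minimality. If both survive, then the vertices of $P\cap S$ are consecutive by connectivity. By minimality there is at most one of them, and it can be exchanged for a lightest vertex of $P$. Hence the minimum weight of a tree deletion set depends on $P$ only through its total weight and its minimum weight. The rule preserves both.
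\end{proof}

With these rules it suffices to bound the number of edges that meet a feedback vertex set.

\begin{lemma}\label{lem:fes}
Let $(G,w,k)$ be an instance in which $G$ can be made acyclic by deleting at most $\ell$ edges, where $\ell\geq 1$. In polynomial time one can solve the instance or compute an equivalent one with $\Oh(\ell+k)$ vertices and edges, parameter $k'\leq k$, and weights in $[k'+1]$.
\end{lemma}

\begin{proof}
We apply Rule~\ref{r:cap} at the very end, so only the size has to be bounded. If $w(V(G))\leq 2k$, then $G$ has at most $2k$ vertices and $2k+\ell$ edges. Otherwise Rule~\ref{r:conn} lets us assume that $G$ is connected, and we have $|E(G)|-|V(G)|<\ell$. Apply Rules~\ref{r:leaf} and~\ref{r:path} exhaustively. They preserve connectivity and the difference $|E(G)|-|V(G)|$.

If no vertex of degree at least $3$ remains, then $G$ is a single vertex or a cycle of length at most $4$. Otherwise all degrees are at least $2$ and $\sum_v(\deg(v)-2)<2\ell$. So there are fewer than $2\ell$ vertices of degree at least $3$, and their degrees sum to less than $6\ell$. The vertices of degree $2$ therefore form fewer than $3\ell$ paths, each with at most three vertices by Rule~\ref{r:path}. Thus $|V(G)|<11\ell$ and $|E(G)|<12\ell$.
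\end{proof}

\subsection{A structural decomposition}

We now split the graph into a part $B$, which sends few edges to a feedback vertex set, and a family $\cU$ of trees, which will be reduced by linear algebra. We start with a standard greedy argument.

\begin{lemma}\label{lem:greedy}
Let $F$ be a feedback vertex set of $G$ and let $x\in F$. In polynomial time one can find an $x$-flower of order $k+1$, or a set $Q^x\subseteq V(G)\setminus F$ with $|Q^x|\leq k$ such that $x$ has at most one neighbor in each component of $G\setminus(F\cup Q^x)$.
\end{lemma}

\begin{proof}
Root the trees of $G\setminus F$. As long as the current forest has a vertex whose subtree contains two neighbors of $x$, choose a deepest such vertex, put it into $Q^x$, and remove its subtree from the forest. The removed subtrees are disjoint, and each of them together with $x$ contains a cycle through $x$. So $k+1$ rounds give a flower. Suppose that the process stops earlier. A component of $G\setminus(F\cup Q^x)$ is either a component of the final forest, or the subtree of a child of a chosen vertex at the time of that choice. In both cases it contains at most one neighbor of $x$.
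\end{proof}

\begin{lemma}\label{lem:decomp}
There is a polynomial time algorithm that, given an instance of \wtds, either solves it or computes an equivalent instance $(G,w,k)$, with $k\geq 1$ no larger than the original parameter, together with disjoint sets $F,Q\subseteq V(G)$, sets $D_q\subseteq F$ for $q\in Q$, and a family $\cU\subseteq\cc(G\setminus(F\cup Q))$ such that the following hold for $B=V(G)\setminus V(\cU)$.
\begin{enumerate}[(i)]
\item\label{d:size} $F$ is a feedback vertex set, $|F|\leq 2k$, and $\sum_{q\in Q}|D_q|\leq 2k^2$.
\item\label{d:tree} Every $H\in\cU$ is a tree with at most one neighbor in $Q$, and every vertex of $N(H)$ sends exactly one edge to $H$.
\item\label{d:wit} If $H\in\cU$ is adjacent to $q\in Q$ and to $x\in F$, then $x\in D_q$. Moreover, $G[B]\setminus(F\cup Q)$ has two components that are adjacent to $x$ and have $q$ as their only neighbor in $Q$.
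\item\label{d:edges} At most $34k^3$ edges of $G[B]$ have an endpoint in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct $F$ and $Q$, essentially as in~\cite{GLSS13}. We then define $\cU$ by a marking procedure, and finally count edges.

\medskip
\noindent{\bf The sets $F$, $Q$, $D_q$ and proof of~(\ref{d:size}).}
Apply Rule~\ref{r:trivial} and compute $F$ by Theorem~\ref{thm:apx}. If $|F|>2k$, answer NO. Run Lemma~\ref{lem:greedy} for every $x\in F$. If it finds a flower, apply Rule~\ref{r:flower} and start again. Otherwise let $Q$ be the set given by Lemma~\ref{lem:lca} for the forest $G\setminus F$ and $M=\bigcup_{x\in F}Q^x$, and put
\[
D_q=\{x\in F\mid q\in Q^x\}.
\]
Then $\sum_q|D_q|=\sum_x|Q^x|\leq 2k^2$ and $|Q|\leq 4k^2$.

\medskip
\noindent{\bf The family $\cU$ and proof of~(\ref{d:tree}) and~(\ref{d:wit}).}
In the rest of the proof, a component means a component of $G\setminus(F\cup Q)$. Each of them is a tree with at most two neighbors in $Q$. Let $\cA^*$ be the set of those with two neighbors in $Q$. For $q\in Q$, let $\cA_q$ be the set of components $H$ with $N(H)\cap Q=\{q\}$.

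\medskip
\noindent{\em Claim 1.} Every vertex of $F\cup Q$ has at most one neighbor in each component.

\smallskip
\noindent{\em Proof of Claim 1.} For $x\in F$ this follows from $Q^x\subseteq Q$. For a vertex of $Q$ it holds because $G\setminus F$ is acyclic.\hfill$\diamond$

\medskip
\noindent{\em Claim 2.} A vertex $x\in F\setminus D_q$ has at most one neighbor in $V(\cA_q)$.

\smallskip
\noindent{\em Proof of Claim 2.} Since $q\notin Q^x$, the set $V(\cA_q)\cup\{q\}$ induces a connected subgraph of $G\setminus(F\cup Q^x)$.\hfill$\diamond$

\medskip
Mark all members of $\cA^*$. In addition, for every pair $(q,x)\in Q\times F$, mark two members of $\cA_q$ that are adjacent to $x$, or all such members if there are fewer than two. Let $\cU$ be the set of unmarked components. Then~(\ref{d:tree}) follows from Claim~1. If $H\in\cU$ is adjacent to $q\in Q$ and $x\in F$, then $H\in\cA_q$. As $H$ is unmarked, two other components were marked for the pair $(q,x)$, and Claim~2 gives $x\in D_q$. This proves~(\ref{d:wit}).

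\medskip
\noindent{\bf Proof of~(\ref{d:edges}).}
There are at most $2k^2$ edges inside $F$ and at most $|F||Q|\leq 8k^3$ edges between $F$ and $Q$. Lemma~\ref{lem:forest}, applied to $G\setminus F$, gives $|\cA^*|\leq|Q|$. By Claim~1, at most $8k^3$ edges join $F$ to $V(\cA^*)$.

Each $\cA_q$ has at most $2|F|$ marked members. Together they receive at most $2|F||D_q|$ edges from $D_q$ by Claim~1, and at most $|F|$ edges from $F\setminus D_q$ by Claim~2. Summing over $q$ we get
\[
\sum_{q\in Q}\bigl(2|F||D_q|+|F|\bigr)\leq 4k\cdot 2k^2+2k\cdot 4k^2=16k^3.
\]
The total is at most $32k^3+2k^2\leq 34k^3$.
\end{proof}

\subsection{Results on Linear Equations}

Throughout this subsection we fix the output of Lemma~\ref{lem:decomp}. For $\cW\subseteq\cU$ let
\[
G_\cW=G[B\cup V(\cW)],
\]
so that $G_\cU=G$. A member of $\cW$ has the same neighbors in $G_\cW$ as in $G$, because they all lie in $F\cup Q\subseteq B$.

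A vertex set $S$ \emph{satisfies} $H\in\cU$ if $|N(H)\setminus S|=1$, and \emph{violates} $H$ otherwise. This is a linear condition. Consider rational vectors indexed by $F\cup Q\cup\{*\}$, where $*$ is a new symbol. Let $a_H$ have entry $1$ on $N(H)$, entry $-1$ at $*$, and $0$ elsewhere. Let $z_S$ have entry $0$ on $S\cap(F\cup Q)$ and $1$ elsewhere. Then
\begin{equation}\label{eq:linear}
a_H\cdot z_S=|N(H)\setminus S|-1.
\end{equation}

A solution may violate $H$ at no cost, since $H$ may serve to connect several of its neighbors. The next lemma shows that this happens only $\Oh(k)$ times, even though $Q$ may have $\Theta(k^2)$ vertices.

\begin{lemma}\label{lem:viol}
Let $\cW\subseteq\cU$ and let $S$ be a tree deletion set of $G_\cW$ with $|S|\leq k$. Then $S$ violates at most $3k$ members of $\cW$.
\end{lemma}

\begin{proof}
Let $T=G_\cW\setminus S$ and $s=|S\cap B|$. At most $k-s$ members of $\cW$ meet $S$. Let $\cH$ be the set of violated members of $\cW$ that are disjoint from $S$. It suffices to show that $|\cH|\leq 2k+s$.

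If some $H\in\cH$ has no surviving neighbor, then $T=H$ and $|\cH|=1$. So assume that every member of $\cH$ has at least two surviving neighbors. Let $Q'$ be the set of vertices of $Q\setminus S$ that are adjacent to a member of $\cH$.

We claim that $|Q'|\leq s$. Let $q\in Q'$ be adjacent to $H\in\cH$. Then $H$ has another surviving neighbor $x$, which lies in $F$ by Lemma~\ref{lem:decomp}(\ref{d:tree}). Let $H_1,H_2$ be the two components provided by Lemma~\ref{lem:decomp}(\ref{d:wit}). The set $V(H_1)\cup V(H_2)\cup\{q,x\}\subseteq B$ contains a cycle. As $q$ and $x$ survive, $S\cap B$ meets $H_1$ or $H_2$. The only neighbor of these components in $Q$ is $q$, so different vertices $q$ yield different vertices of $S\cap B$. This proves the claim.

All surviving neighbors of members of $\cH$ lie in $Y=(F\setminus S)\cup Q'$. Lemma~\ref{lem:forest}, applied to $T$, gives $|\cH|\leq|Y|\leq 2k+s$.
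\end{proof}

Call $\cB\subseteq\cU$ \emph{independent} if the family of vectors $(a_H)_{H\in\cB}$ is linearly independent.

\begin{lemma}\label{lem:light}
If $\cB\subseteq\cU$ is independent, then at most $8k^2$ edges join $V(\cB)$ to $F$.
\end{lemma}

\begin{proof}
Let $Q_\cB$ be the set of vertices of $Q$ that are adjacent to a member of $\cB$. The vectors of $\cB$ are supported on $F\cup Q_\cB\cup\{*\}$, and hence
\[
|\cB|\leq|Q_\cB|+|F|+1.
\]
For each $q\in Q_\cB$ choose a member $H_q\in\cB$ adjacent to $q$. By Lemma~\ref{lem:decomp}(\ref{d:tree}) and~(\ref{d:wit}), these members are distinct and $H_q$ sends at most $|D_q|$ edges to $F$. At most $|F|+1$ members of $\cB$ are not chosen, and each of them sends at most $|F|$ edges to $F$. The number of edges is thus at most
\[
\sum_{q\in Q}|D_q|+(|F|+1)|F|\leq 2k^2+(2k+1)2k\leq 8k^2.\qedhere
\]
\end{proof}

We combine these two lemmas with the argument on disjoint bases from~\cite{GLSS13}.

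\begin{lemma}\label{lem:reduce}
In polynomial time one can find $\cW\subseteq\cU$ such that $(G_\cW,w,k)$ is equivalent to $(G,w,k)$ and at most $66k^3$ edges of $G_\cW$ have an endpoint in $F$.
\end{lemma}

\begin{proof}
For $i=1,\dots,3k+1$, use Gaussian elimination to find a maximal independent subfamily $\cB_i$ of $\cU\setminus(\cB_1\cup\dots\cup\cB_{i-1})$, possibly empty. Let $\cW=\bigcup_i\cB_i$. By Lemma~\ref{lem:decomp}(\ref{d:edges}) and Lemma~\ref{lem:light}, the number of edges of $G_\cW$ that meet $F$ is at most $34k^3+(3k+1)8k^2\leq 66k^3$. It remains to prove equivalence, for which we may assume $\cW\neq\cU$.

\medskip
\noindent{\em Claim 3.} If $S$ is a solution for $G$ or for $G_\cW$, then $S$ satisfies every $H\in\cU\setminus\cW$.

\smallskip
\noindent{\em Proof of Claim 3.} By Lemma~\ref{lem:viol}, applied to $\cU$ or to $\cW$, the set $S$ violates at most $3k$ members of $\cW$. So for some $i$ it satisfies all members of $\cB_i$. By maximality of $\cB_i$, the vector $a_H$ is a linear combination of their vectors. Now~\eqref{eq:linear} gives $a_H\cdot z_S=0$.\hfill$\diamond$

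\medskip
Let $S$ be a solution for $G_\cW$. By Claim~3 and Lemma~\ref{lem:decomp}(\ref{d:tree}), each $H\in\cU\setminus\cW$ is a tree joined to $G_\cW\setminus S$ by exactly one edge. There are no edges between different members of $\cU$. Hence $G\setminus S$ is a tree.

Conversely, let $S$ be a solution for $G$. For each $H\in\cU\setminus\cW$, at most one edge of $G\setminus S$ has exactly one endpoint in $H$. A path of $G\setminus S$ between two vertices of $G_\cW$ therefore cannot enter $H$. So the surviving vertices of $G_\cW$ induce a connected acyclic graph. It is nonempty, since it contains the surviving neighbor of any $H\in\cU\setminus\cW$. Thus $S\cap V(G_\cW)$ is a solution for $G_\cW$.
\end{proof}

\subsection{Removing the weights}\label{sub:weights}

By Rule~\ref{r:leaf}, a vertex of weight $j$ can be replaced by a vertex of weight $1$ with $j-1$ pendant neighbors of weight $1$. This keeps the parameter but may multiply the size by $k$. We avoid the loss by first expressing the budget through \emph{exact equations}. These have the form $\sum_{z\in Z}z=1$, where $Z$ is a nonempty set of $0/1$ variables. The \emph{length} of a system of exact equations is the sum of the sizes of its sets $Z$.

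\begin{lemma}\label{lem:system}
Let $(G,w,k)$ be an instance with $n\geq 1$ vertices and weights in $[k+1]$. In time polynomial in $n+k$ one can construct a system of exact equations of length $\Oh(n+k^2)$ whose variables include $s_v$ and $c_v$ for $v\in V(G)$, such that a $0/1$ assignment to these $2n$ variables extends to a $0/1$ solution of the system if and only if
\begin{enumerate}[(a)]
\item $\sum_v w(v)s_v\leq k$, and
\item exactly one vertex $v$ has $c_v=1$, and this vertex has $s_v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (b) is expressed by $\sum_v c_v=1$ and the equations $c_v+s_v+e_v=1$, where the $e_v$ are new variables.

For (a) we use a Boolean circuit whose gates compute arbitrary functions of two inputs. The sum of $p$ bits can be computed in binary with $\Oh(p)$ gates: treat the two halves recursively and add the results with $\Oh(\log p)$ gates. So $\Oh(n+k)$ gates compute all the numbers
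\[
n_j=\sum_{v:\,w(v)=j}s_v,\qquad j\in[k+1].
\]
Computing $\sum_j jn_j$ and comparing it with $k$ takes $\Oh((k+1)\log^2(n+k+1))$ further gates by schoolbook arithmetic. In total there are $\Oh(n+k^2)$ gates.

Introduce a variable for each gate. For a gate $g=f(a,b)$ introduce four more variables $u_{00},u_{01},u_{10},u_{11}$ and the equations
\begin{align*}
u_{00}+u_{01}+u_{10}+u_{11}&=1, & a+u_{00}+u_{01}&=1,\\
b+u_{00}+u_{10}&=1, & g+\sum_{(i,j):\,f(i,j)=0}u_{ij}&=1.
\end{align*}
The first three say that $u_{ij}=1$ precisely for $(i,j)=(a,b)$. The fourth then says that $g=f(a,b)$. Finally, add the equation $g=1$ for the output gate $g$.
\end{proof}

\begin{lemma}\label{lem:unweight}
Given an instance $(G,w,k)$ as in Lemma~\ref{lem:system}, one can construct in time polynomial in $n+k$ an equivalent instance $(G^*,k^*)$ of \tds{} with $\Oh(n+|E(G)|+k^2)$ vertices and edges and with $k^*\leq|V(G^*)|$.
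\end{lemma}

\begin{proof}
Take the system of Lemma~\ref{lem:system} and let $k^*$ be its number of variables. We obtain $G^*$ from $G$ as follows.
\begin{enumerate}
\item For each variable $z$ create a \emph{diamond}, consisting of two adjacent vertices $z^0,z^1$ and two \emph{tips}, each adjacent to $z^0$ and $z^1$. All these vertices are new, except that $s_v^0$ is the vertex $v$ of $G$.
\item Add a vertex $r$ adjacent to all vertices $z^0$ and $z^1$ that are not in $V(G)$.
\item For each equation $\sum_{z\in Z}z=1$ add a vertex with neighborhood $\{z^1\mid z\in Z\}$.
\item For each $v\in V(G)$ add the edge between $v$ and $c_v^1$.
\end{enumerate}
The size of $G^*$ is as claimed.

The $k^*$ diamonds are disjoint, and the only vertices of a diamond that lie on both of its triangles are $z^0$ and $z^1$. So a tree deletion set of size at most $k^*$ consists of exactly one of $z^0,z^1$ for every $z$. Sets $S^*$ of this form correspond to $0/1$ assignments, where $z=i$ if $z^i$ survives. Fix such a set and let
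\[
S=S^*\cap V(G)=\{v\mid s_v=1\}.
\]

In $G^*\setminus S^*$ every tip is a leaf. The vertex $r$ and the surviving vertices $z^i\notin V(G)$ induce a star $R$. The vertex of an equation has exactly $\sum_{z\in Z}z$ surviving neighbors, all in $R$. It is isolated if this sum is $0$, a leaf if it is $1$, and on a cycle otherwise. Hence $G^*\setminus S^*$ can be a tree only if the assignment solves the system.

Suppose that it does. The edges between $R$ and $G\setminus S$ are the edges $vc_v^1$ with $c_v=1$ and $s_v=0$, and by (b) there is exactly one of them. Therefore $G^*\setminus S^*$ is a tree if and only if $G\setminus S$ is a tree.

By (a), a solution for $(G^*,k^*)$ thus gives a solution for $(G,w,k)$. Conversely, given a solution $S$ for $(G,w,k)$, set $s_v=1$ exactly on $S$ and $c_v=1$ for exactly one vertex outside $S$. This extends to a solution of the system, and the corresponding set $S^*$ is a tree deletion set of size $k^*$.
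\end{proof}

\subsection{The Main Theorem}

\begin{theorem}\label{thm:main}
Both \wtds{} and \tds{} have kernels with $\Oh(k^3)$ vertices and edges, which can be encoded in $\Oh(k^3\log k)$ bits. The kernel for \wtds{} does not increase the parameter.
\end{theorem}

\begin{proof}
Given an instance of \wtds, apply Lemmas~\ref{lem:decomp} and~\ref{lem:reduce}. Unless the instance has been solved, the resulting graph becomes a forest when the at most $66k^3$ edges meeting $F$ are deleted. Lemma~\ref{lem:fes} gives an equivalent instance with $\Oh(k^3)$ vertices and edges, parameter $k'\leq k$, and weights in $[k'+1]$.

Given an instance of \tds, assign weight $1$ to every vertex, run the kernel for \wtds, and apply Lemma~\ref{lem:unweight} to its output. In both cases every vertex, edge, and weight takes $\Oh(\log k)$ bits.
\end{proof}

Using pendant vertices in place of Lemma~\ref{lem:unweight} gives a kernel of size $\Oh(k^4)$ for \tds{} that does not increase the parameter.

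\section{A matching lower bound}

A \emph{compression of size $f(k)$} is a polynomial time reduction to an arbitrary language that maps instances with parameter $k$ to strings of at most $f(k)$ bits. We exclude compressions of size $\Oh(k^{3-\epsilon})$ with the framework of Bodlaender, Jansen, and Kratsch~\cite{BJK14}, which builds on~\cite{DellM14}.

An equivalence relation on strings is \emph{polynomial} if it can be decided in polynomial time and divides the strings of length at most $s$ into $s^{\Oh(1)}$ classes. An \emph{OR-cross-composition of cost $f(t)$} from a language $L$ into a parameterized problem receives $t$ strings of length at most $s$ from one class of a fixed polynomial equivalence relation. In time polynomial in their total length, it outputs an instance with parameter at most $f(t)s^{\Oh(1)}$ that is a yes instance if and only if one of the strings belongs to $L$.

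\begin{theorem}[\cite{BJK14}]\label{thm:bjk}
Let $d,\epsilon>0$. If an $\mathsf{NP}$-hard language has an OR-cross-composition of cost $t^{1/d+o(1)}$ into a parameterized problem that has a compression of size $\Oh(k^{d-\epsilon})$, then $\collapse$.
\end{theorem}

\subsection{Encoding ternary constraints}

A \emph{ternary constraint system} over a finite domain $D$ consists of variables and constraints $(x,y,z,R)$, where $x,y,z$ are distinct variables and $R\subseteq D^3$ is given as a table. It is \emph{satisfiable} if some assignment $\sigma$ of values from $D$ to the variables has $(\sigma(x),\sigma(y),\sigma(z))\in R$ for every constraint. The point of the next lemma is that the budget is only linear in $|D|$.

\begin{lemma}\label{lem:csp}
Given a ternary constraint system with $h$ variables and $m$ constraints over a domain $D$ of size $d\geq 1$, one can construct in polynomial time an instance of \tds{} with parameter
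\[
k=h(d-1)+m(2d-1)
\]
that is a yes instance if and only if the system is satisfiable.
\end{lemma}

\begin{proof}
We construct an instance of \wtds{} with weights polynomial in $k$. They can then be replaced by pendant vertices without changing $k$.

\medskip
\noindent{\bf The construction.}
Create a vertex $r$ of weight $k+1$. For each variable $x$ create a vertex $g_x$ of weight $k+1$ and \emph{value vertices} $x_a$, $a\in D$, of weight $1$. Join each $x_a$ to $r$ and to $g_x$.

For each constraint $(x,y,z,R)$ and each pair $(b,c)\in D^2$ create a new path $P_{b,c}=p_1p_2p_3p_4$, in which $p_3$ has weight $2$ and the other vertices have weight $1$. Join $p_1$ to $y_b$ and $p_4$ to $z_c$. For every $a\in D$, join $x_a$ to $p_2$ if $(a,b,c)\in R$, and to $p_3$ otherwise.

\medskip
\noindent{\bf From an assignment to a solution.}
Let $\sigma$ satisfy the system. Delete all value vertices $x_a$ with $a\neq\sigma(x)$, at cost $h(d-1)$. The surviving value vertices, the vertices $g_x$, and $r$ induce a tree $T_0$. Consider a constraint $(x,y,z,R)$ and let $(\alpha,\beta,\gamma)=(\sigma(x),\sigma(y),\sigma(z))$. We treat its paths $P_{b,c}$ as follows.
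\begin{itemize}
\item If $b\neq\beta$ and $c\neq\gamma$, delete nothing. The path hangs from $x_\alpha$.
\item If $b=\beta$ and $c\neq\gamma$, delete $p_1$. The path $p_2p_3p_4$ hangs from $x_\alpha$.
\item If $b\neq\beta$ and $c=\gamma$, delete $p_4$. The path $p_1p_2p_3$ hangs from $x_\alpha$.
\item If $b=\beta$ and $c=\gamma$, delete $p_2$, which is the neighbor of $x_\alpha$ because $(\alpha,\beta,\gamma)\in R$. Then $p_1$ hangs from $y_\beta$ and $p_3p_4$ hangs from $z_\gamma$.
\end{itemize}
This costs $2d-1$ per constraint. Every remaining piece is joined to $T_0$ by exactly one edge, so the surviving graph is a tree.

\medskip
\noindent{\bf From a solution to an assignment.}
Let $S$ be a solution. It contains neither $r$ nor any $g_x$. For each variable $x$, at least one value vertex survives because $g_x$ must be connected to $r$. At most one survives, because two would form a cycle with $r$ and $g_x$. This defines an assignment $\sigma$ and leaves a budget of $m(2d-1)$ for the paths.

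Consider a constraint $(x,y,z,R)$ whose variables receive the values $\alpha,\beta,\gamma$. Each of the $2d-1$ paths $P_{b,c}$ with $b=\beta$ or $c=\gamma$ is adjacent to two surviving neighbors of $r$, so it meets $S$. Over all constraints these are $m(2d-1)$ disjoint paths. Hence each of them contains exactly one vertex of $S$, and this vertex has weight $1$.

Suppose that $(\alpha,\beta,\gamma)\notin R$, and write $P_{\beta,\gamma}=p_1p_2p_3p_4$. Then $x_\alpha$ is adjacent to $p_3$, and the vertex of $S$ on this path has to meet both cycles
\[
r\,y_\beta\,p_1\,p_2\,p_3\,x_\alpha\,r\qquad\text{and}\qquad r\,z_\gamma\,p_4\,p_3\,x_\alpha\,r.
\]
It must therefore be $p_3$, which has weight $2$. This contradiction shows that $\sigma$ satisfies every constraint.
\end{proof}

\subsection{The composition}

We arrange the input formulas in a three-dimensional table and let the solution choose the coordinates. This way of organizing a composition goes back to Dell and Marx~\cite{DellMarx12} and Hermelin and Wu~\cite{HermelinW12}.

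\begin{theorem}\label{thm:lower}
Let $\epsilon>0$. Unless $\collapse$, neither \tds{} nor \wtds{} has
\begin{enumerate}[(i)]
\item\label{l:bits} a compression of size $\Oh(k^{3-\epsilon})$,
\item\label{l:size} a kernel of size $\Oh(k^{3-\epsilon})$, or
\item\label{l:vert} a kernel with $\Oh(k^{2-\epsilon})$ vertices and output parameter $k'=\Oh(k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\epsilon<1$. For~(\ref{l:bits}) it suffices to treat \tds, which is a special case of \wtds. We give an OR-cross-composition of cost $t^{1/3}$ from $3$-\textsc{Sat}. A formula is a nonempty list of clauses, and a clause is an ordered triple of literals, with repetitions allowed. Two formulas are equivalent if the same number $n$ of variables occurs in them. Malformed strings form one more class, on which we output a fixed no instance.

Given $t$ equivalent formulas, rename the variables of each to $\xi_1,\dots,\xi_n$ and let $\tau=\lceil t^{1/3}\rceil$. Repeating formulas if necessary, index them as $\varphi_{\alpha,\beta,\gamma}$ with $\alpha,\beta,\gamma\in[\tau]$. We define a ternary constraint system with variables $x^i,y^i,z^i$, $i\in[n]$, over the domain $[\tau]\times\{0,1\}$. The two coordinates of a value are called its \emph{index} and its \emph{bit}. There are three kinds of constraints.
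\begin{enumerate}
\item For $i\in[n]$, the variables $x^i,y^i,z^i$ have the same bit.
\item For $i\in[n-1]$, the variables $x^i$ and $x^{i+1}$ have the same index, and so do $y^i,y^{i+1}$ and $z^i,z^{i+1}$. Each of these conditions is made ternary by adding any third variable, on which it does not depend.
\item For $(i,j,l)\in[n]^3$, the variables $x^i,y^j,z^l$ may take the values $(\alpha,b_1),(\beta,b_2),(\gamma,b_3)$ if and only if the following holds. Every clause of $\varphi_{\alpha,\beta,\gamma}$ whose literals are, in this order, on $\xi_i,\xi_j,\xi_l$ becomes true when these three occurrences are given the values $b_1,b_2,b_3$.
\end{enumerate}
An assignment that satisfies the first two kinds amounts to a choice of one triple $(\alpha,\beta,\gamma)$ and one truth assignment to $\xi_1,\dots,\xi_n$. It satisfies the third kind exactly when this truth assignment satisfies $\varphi_{\alpha,\beta,\gamma}$. So the system is satisfiable if and only if one of the input formulas is.

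The system has $3n$ variables, $\Oh(n^3)$ constraints, and a domain of size $2\tau$, and it can be written down in polynomial time. Lemma~\ref{lem:csp} turns it into an instance of \tds{} with $k=\Oh(n^3t^{1/3})$. Theorem~\ref{thm:bjk} with $d=3$ now gives~(\ref{l:bits}).

The output of a kernel as in~(\ref{l:size}) can be encoded in $\Oh(k^{3-\epsilon}\log k)$ bits after applying Rule~\ref{r:cap}. This contradicts~(\ref{l:bits}) with $\epsilon/2$ in place of $\epsilon$.

For~(\ref{l:vert}), apply Theorem~\ref{thm:apx} to the output graph $G'$. If the feedback vertex set found has more than $2k'$ vertices, answer NO. Otherwise $|E(G')|\leq(2k'+1)|V(G')|=\Oh(k^{3-\epsilon})$, which contradicts~(\ref{l:size}).
\end{proof}

\end{document}
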